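# Sampling Internal DLA in Sub-Constant Time per Particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how fast a cluster of internal diffusion-limited aggregation (IDLA) can be sampled. In this model, $n$ particles leave the origin of $\mathbb Z^d$ one after another, and each walks randomly until it finds a vacant site. The fastest planar sampler known to us follows every particle and takes time $O(n\log^2 n)$. Our approach is loosely inspired by the batching principle that Berenbrink et al. developed for population protocols. First, we replace the particles by a fluid and give every site a random capacity, so that the order in which the interior fills becomes irrelevant. Second, we merge the capacities of each large cube into polylogarithmically many gamma variates. For all fixed $d\ge2$ and $\gamma$, our sampler is within total variation distance $n^{-\gamma}$ of IDLA, and it needs $n^{1-1/d}\operatorname{polylog}n$ work and polylogarithmic depth. Up to logarithmic factors, this work is the cost of writing down the boundary of the cluster. A variant with polynomial work samples exactly in expected polylogarithmic depth, which settles a question left open by Moore and Machta in 2000.

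## 1 Introduction

*Internal diffusion-limited aggregation* was introduced by Meakin and Deutch [17] and, independently, by Diaconis and Fulton [9]. A cluster grows by releasing particles at the origin. Each particle performs a simple random walk and occupies the first vacant site that it visits. The model was proposed for processes such as corrosion and electropolishing, in which diffusion produces very smooth surfaces.

The cluster is close to a ball, and its interesting features are the deviations from that ball. These are at most logarithmic in the radius, so experiments need very large clusters. Walking every particle costs about $n^{1+2/d}$ steps. Faster methods exist, but all that we know of touch every particle or every site. They therefore take time $\Omega(n)$, although the cluster is determined by about $n^{1-1/d}$ sites near its boundary. Two questions arise. Can the cluster be sampled in sublinear time? Can it be sampled in polylogarithmic parallel time?

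Berenbrink, Hammer, Kaaser, Meyer, Penschuck, and Tran [3] overcame a similar barrier for population protocols. They single out a long stretch of steps whose order does not matter, draw only aggregate counts for it, and treat the few interfering steps individually. We answer both questions affirmatively, with a method loosely inspired by this principle. Section 1.1 fixes the model, Section 1.2 states the results, and Section 1.3 discusses earlier work.

### 1.1 Formal Model Definition

Let $P$ be the transition kernel of the simple random walk on $\mathbb Z^d$. For a finite set $A$, let $h_A$ be the law of the first site outside $A$ visited by a walk from the origin. Let $G_A(x,y)$ be the expected number of visits to $y$ by a walk from $x$ before it leaves $A$. Both $P$ and $G_A$ are symmetric.

The *IDLA clusters* are $A_0=\emptyset$ and $A_k=A_{k-1}\cup\{x_k\}$, where $x_k$ is drawn from $h_{A_{k-1}}$. Our task is to sample $A_n$.

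We write $B_\rho=\{x\in\mathbb Z^d:|x|<\rho\}$ and $\omega_d$ for the volume of the unit ball. We set
$$r=(n/\omega_d)^{1/d},\qquad w=\ln^2n,\qquad I=B_{r-w},\qquad W=B_{r+w},\qquad S=W\setminus I .$$
We call $I$ the *interior* and $S$ the *shell*. A cluster between $I$ and $W$ is output as the list of its sites in $S$. Note that $|I|\le n$, $|W|=(1+o(1))n$, and $|S|=O(r^{d-1}w)$.

A kernel $H$ acts on signed measures as $\mu H$ and on functions as $Hv$. The indicator of a set $A$ is $\mathbf 1_A$, and $\mathbf 1_0$ is the indicator of the origin.

**Model Assumptions.** The dimension $d\ge2$ and the exponent $\gamma\ge1$ are fixed, and $n$ is sufficiently large. Constants $c,C>0$ may depend on $d$ and $\gamma$, and $\tilde O$ hides powers of $\log n$. We use a parallel RAM over the reals. Arithmetic, comparisons, elementary functions, and drawing a gamma variate have unit cost (see [7] for generators). *Work* is the total number of operations, and hence the sequential running time. *Depth* is the parallel time.

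### 1.2 Our Contributions

Table 1 compares our samplers with earlier ones.

| Sampler | Work | Depth | Error |
|---|---|---|---|
| Step by step | $O(n^{1+2/d})^\dagger$ | sequential | 0 |
| Moore and Machta [18], $n$ processors | polynomial | $O(n^{2/d}\log n)^\dagger$ | 0 |
| Bringmann et al. [5], $d=2$ | $O(n\log^2n)^\dagger$ | sequential | 0 |
| Batched (Theorem 1) | $\tilde O(n^{1-1/d})$ | $\operatorname{polylog}n$ | $n^{-\gamma}$ |
| Verified (Theorem 2) | polynomial | $(\operatorname{polylog}n)^\dagger$ | 0 |

*Table 1: Sampling $A_n$. The error is the total variation distance. A dagger marks a bound in expectation.*

**Batched Sampling.** Our main result is the following.

**Theorem 1.** *There is an algorithm with work $\tilde O(n^{1-1/d})$ and depth $\operatorname{polylog}n$ whose output is within total variation distance $n^{-\gamma}$ of $A_n$.*

In the plane, the time drops from $\tilde O(n)$ to $\tilde O(\sqrt n)$. By the Loomis–Whitney inequality, every set of $n$ sites has at least $n^{1-1/d}$ boundary sites. The work is thus optimal, up to logarithmic factors, among algorithms that list the boundary.

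The proof has three steps. Section 2 moves the randomness from the particles to the sites. Section 3 fills the whole interior as one batch and treats only the shell site by site. Section 4 samples the randomness of this batch in aggregated form.

**Exact Parallel Sampling.** If we skip the aggregation, the result can be verified and, in rare cases, repaired.

**Theorem 2.** *There is an algorithm with polynomial work and expected depth $\operatorname{polylog}n$ whose output has exactly the law of $A_n$.*

**Limitations.** The sublinear sampler is not exact, whereas that of [5] is. Its hidden powers of $\log n$ are large, and we make no claim about practical speed.

### 1.3 Related Work

Lawler, Bramson, and Griffeath [14] proved that the limit shape is a ball. Sharp upper bounds on the fluctuations are due to Asselah and Gaudillière [1] and to Jerison, Levine, and Sheffield [12, 13]. We use the following statement. For $d\ge3$, it even holds with $\sqrt{\ln\rho}$ in place of $\ln\rho$.

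**Theorem 3** ([12] for $d=2$, [13] for $d\ge3$). *For every $\beta>0$ there is an $a$ such that, for all sufficiently large $\rho$,*
$$\Pr\big[B_{\rho-a\ln\rho}\subseteq A_{\lfloor\omega_d\rho^d\rfloor}\subseteq B_{\rho+a\ln\rho}\big]\ge1-\rho^{-\beta}.$$

Moore and Machta [18] showed that computing the cluster from *given* walks is complete for the class CC. They also proposed a parallel relaxation algorithm, and their experiments left open whether its time is polylogarithmic or a small power of $n$. Our algorithms generate no walks, so the hardness result does not apply to them. Friedrich and Levine [10] guess the number of departures from every site and then correct the guess. Bringmann, Kuhn, Panagiotou, Peter, and Thomas [5] let each particle make long jumps. Theirs is the best sequential bound that we know.

The batching method of [3] has been adapted to balanced allocations by Devroye and Los [8] and to reaction networks by Petrack and Doty [20]. In those settings, units in the same state are interchangeable, so counts suffice. Lattice sites are not interchangeable, and we replace counts by polynomial moments.

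Several of our tools are borrowed. Driving a discrete process by exponential clocks is classical [2]. Our fluid is the divisible sandpile of Levine and Peres [15] with random capacities, and the obstacle equation comes from their work. Moving mass through cubes follows the walk on spheres [19, 4] and the fast multipole method [11]. The sparse quadrature is Carathéodory recombination, as in [16]. That matching moments yields closeness in total variation is known for other sums of independent variables [6].

## 2 Sequential Simulation

Our baseline still adds one site at a time, but it uses no random walks. Every site $x$ receives a *capacity* $t_x$, and the capacities are independent exponential variables with mean 1. Fluid enters at the origin at unit rate, passes through the full sites, and collects at the sites that are not yet full.

> **Algorithm 1: Fluid**
>
> Start with $F=\emptyset$, fluid levels $f=0$, and time $\tau=0$. For $k=1,2,\dots$:
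> 1. Increase $\tau$, raising $f$ at rate $h_F$, until $f(x)=t_x$ for some $x\notin F$.
> 2. Set $x_k=x$ and $\tau_k=\tau$, and add $x_k$ to $F$.

We write $F(\tau)$ and $f_\tau$ for the state at time $\tau$, and we put $\tau_0=0$.

**Lemma 4.** *The sets $F(\tau_k)$ are distributed as the IDLA clusters $A_k$. The gaps $\tau_k-\tau_{k-1}$ are independent exponential variables with mean 1.*

*Proof.* We show inductively that, given the history up to $\tau_k$, the residual capacities $t_z-f_{\tau_k}(z)$ of the sites $z\notin F$ are independent standard exponentials. If so, the times that these sites need to fill are independent exponentials with rates $h_F(z)$. The rates sum to 1. The minimum is therefore standard exponential and, independently of its value, it is attained at $z$ with probability $h_F(z)$. By memorylessness, the other residual capacities are again independent standard exponentials. ∎

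From now on we identify $A_k$ with $F(\tau_k)$.

**The Odometer.** The amount of fluid that has left $x$ by time $\tau$ is
$$u_\tau(x)=\int_0^\tau G_{F(s)}(0,x)\,ds .$$
It is characterized by an equation that does not mention the order in which sites fill.

**Lemma 5.** *The odometer $u_\tau$ is the unique finitely supported solution of*
$$u=\max\{0,\;Pu+\tau\mathbf 1_0-t\}.\tag{1}$$
*The second argument of the maximum equals $u_\tau$ on $F(\tau)$ and is negative outside $F(\tau)$. Moreover, $u_\tau(x_k)\ge(\tau-\tau_k)\,h_{A_{k-1}}(x_k)$ for $\tau\ge\tau_k$.*

*Proof.* For a finite set $A$ and $g=G_A(0,\cdot)$, conditioning on the last step gives $h_A=\mathbf 1_0+Pg-g$. Integrating over time yields
$$Pu_\tau+\tau\mathbf 1_0-t=u_\tau+(f_\tau-t).$$
On $F(\tau)$ we have $f_\tau=t$ and $u_\tau\ge0$. Elsewhere we have $f_\tau<t$ and $u_\tau=0$. This proves (1) and the second claim.

If $u$ and $u'$ are finitely supported solutions, then $|u-u'|\le P|u-u'|$. Every neighbor of a maximizer of $|u-u'|$ is thus a maximizer, which forces $u=u'$.

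Finally, let $s\ge\tau_k$. A walk that leaves $A_{k-1}$ at $x_k$ visits $x_k$ before it leaves $F(s)$. Hence $G_{F(s)}(0,x_k)\ge h_{A_{k-1}}(x_k)$, and integration gives the last claim. ∎

**Regular Capacities.** We fix the parameters
$$\lambda=\lfloor\sqrt n\ln n\rfloor,\qquad\delta=n^{-\gamma-3},\qquad\eta=\delta^2n^{-5}.$$
We call the capacities *regular* if the following conditions hold.

- **(R1)** $I\subseteq F(n-\lambda)$, $F(n+\lambda)\subseteq W$, and $n-\lambda<\tau_n<\tau_{n+1}<n+\lambda<\tau_{2n}$.
- **(R2)** $\tau_k-\tau_{k-1}>2\delta$ for all $k\le2n$.
- **(R3)** $h_{A_{k-1}}(x_k)\ge\delta$ for all $k\le2n$.

**Lemma 6.** *The capacities are regular with probability $1-O(n^{-\gamma-1})$.*

*Proof.* By Lemma 4 and Chernoff bounds, with probability $1-e^{-\Omega(\ln^2n)}$ we have
$$\tau_{n-2\lambda}<n-\lambda<\tau_n\qquad\text{and}\qquad\tau_{n+1}<n+\lambda<\tau_{n+2\lambda}.$$
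The balls of volume $n\pm2\lambda$ have radius $r\pm O(\log n)$. Theorem 3 with $\beta=d(\gamma+1)$ therefore gives $I\subseteq A_{n-2\lambda}$ and $A_{n+2\lambda}\subseteq W$ with probability $1-O(n^{-\gamma-1})$. Together these facts imply (R1).

Condition (R2) fails with probability at most $4n\delta$. The measure $h_{A_{k-1}}$ has at most $2dk$ atoms, so $x_k$ is an atom of mass below $\delta$ with probability at most $2dk\delta$. Hence (R3) fails with probability at most $8dn^2\delta$. ∎

## 3 Batch Processing

With regular capacities, every site of $I$ is full in the final cluster. The interior thus plays the role of a collision-free run in [3]: we need its total effect, but not its history. Only in the shell do sites compete for a place in $A_n$.

**Eliminating the Interior.** Let $H(x,\cdot)$ be the law of the first site outside $I$ visited by a walk from $x$. For $x\notin I$, this site is $x$ itself. Let $K$ be the restriction of $PH$ to $S\times S$. So $K$ describes the walk observed only outside $I$ and killed outside $W$. Reversing paths shows that $K$ is symmetric, and hence
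$$Kv=(vPH)|_S\tag{2}$$
for every $v$ supported on $S$.

**Lemma 7.** *Let the capacities be regular, let $|\tau-n|\le\lambda$, and put $b=\big((\tau\mathbf 1_0-t\mathbf 1_W)H\big)|_S$. Then $u=u_\tau|_S$ satisfies*
$$u=\max\{0,\;Ku+b\}\qquad\text{and}\qquad\|u\|_\infty\le2n^2 .$$

*Proof.* Put $\nu=\tau\mathbf 1_0-t$. By (R1) and Lemma 5, we have $u_\tau=0$ outside $W$ and $u_\tau=Pu_\tau+\nu$ on $I$. The second identity gives $u_\tau=Hu_\tau+G_I\nu$ on $I$. For $x\in S$, the symmetry of $P$ and $G_I$ then yields
$$Pu_\tau(x)=Ku(x)+\sum_{y,z\in I}\nu(z)G_I(z,y)P(y,x)=Ku(x)+\sum_{z\in I}\nu(z)H(z,x).$$
Substituting this into (1) proves the equation. A walk from the origin leaves $W$ after at most $(r+w+1)^2\le n$ expected steps, so $u_\tau\le\tau n\le2n^2$. ∎

We will solve this equation by iteration. Few iterations suffice because the shell is thin.

**Lemma 8.** *There is an $m=O(w^2\log n)$ with $\|K^m\mathbf 1_S\|_\infty\le\delta^2/(12n^2)$.*

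*Proof.* Start a walk $(X_j)$ at $x\in S$, let $s=\lceil8dw^2\rceil$, and put $Y=\langle X_s-x,\,x/|x|\rangle$. The variable $Y$ is symmetric, with $\mathbb EY^2=s/d$ and $\mathbb EY^4\le3s^2$. By the Paley–Zygmund inequality, $Y\ge\sqrt{s/(2d)}\ge2w$ with probability at least $1/(24d^2)$. In that case $X_s\notin W$, so the observed walk is killed within $s$ of its steps. Thus $\|K^s\mathbf 1_S\|_\infty\le1-1/(24d^2)$, and we take $m$ to be $O(\log n)$ times $s$. ∎

**A Partition into Cubes.** It remains to apply $H$ without visiting all of $I$. A *dyadic cube* of side $\ell=2^j$ is a set $Q=a+\{0,\dots,\ell-1\}^d$ with $a\in\ell\mathbb Z^d$. Its *enlargement* is
$$Q^*=a+\{-\ell+1,\dots,2\ell-2\}^d .$$
We call $Q$ *admissible* if $Q^*\subseteq I$. Every single site of $I$ is admissible, so the maximal admissible cubes form a partition $\mathcal Q$ of $I$.

Let $\rho(x)=r-w+1-|x|$. This function exceeds 1 on $I$ and is positive on the neighbors of $I$. If $x$ lies in a cube $Q\in\mathcal Q$ of side $\ell$, then
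$$\ell/\sqrt d\le\rho(x)\le7\ell\sqrt d.\tag{3}$$
For the lower bound, move $x$ outward by $\ell-1$ along its largest coordinate. The result lies in $Q^*\subseteq I$, and the norm has grown by at least $(\ell-1)/\sqrt d$. For the upper bound, the enlargement of the parent of $Q$ has diameter at most $6\ell\sqrt d$, and it contains both $x$ and a site outside $I$.

By (3), the partition contains $O((r/\ell)^{d-1})$ cubes of side $\ell$. Therefore
$$\sum_{Q\in\mathcal Q}\ell(Q)^{d-1}=O(r^{d-1}\log r).\tag{4}$$
The same count applies to the inadmissible cubes that meet $I$. So we can build $\mathcal Q$ by top-down subdivision with work $\tilde O(r^{d-1})$ and polylogarithmic depth.

For $x\in Q$, let $H_Q(x,\cdot)$ be the law of the first site outside $Q^*$ visited by a walk from $x$. Let $\xi(x)=(x-a)/\ell\in[0,1)^d$ be the relative position of $x$ in $Q$. The next lemma is proved in Appendix A.

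**Lemma 9.** *There is a constant $C_0$ such that for every $\varepsilon\in(0,1/2)$ there is an integer $D=O(\log(1/\varepsilon))$ with the following properties for all dyadic cubes $Q$.*

*(a) There is a kernel $\tilde H_Q$ with $\|\tilde H_Q(x,\cdot)-H_Q(x,\cdot)\|_1\le\varepsilon$ for all $x\in Q$. It is a sum of $O(\log^{d-1}(1/\varepsilon))$ products $\varphi(x)\psi(z)$. Each factor can be evaluated in constant time, and each $\psi$ is supported on the outer boundary of $Q^*$.*

*(b) Every signed measure $\mu$ on $Q$ satisfies*
$$\|\mu H_Q\|_1\le\varepsilon\|\mu\|_1+\varepsilon^{-C_0}\max_{\beta\in\{0,\dots,D\}^d}\Big|\sum_{x\in Q}\mu(x)\,\xi(x)^\beta\Big|.$$

**Sweeping.** Let $T$ be the stochastic kernel that equals $H_Q$ on each $Q\in\mathcal Q$ and fixes all sites outside $I$. Since $Q^*\subseteq I$, the strong Markov property gives $TH=H$.

**Lemma 10.** *There is a deterministic procedure* Sweep *with $\|\mathrm{Sweep}(\mu)-\mu H\|_1\le\eta\|\mu\|_1$. If $\mu$ has $s$ atoms, it needs work $\tilde O(s+r^{d-1})$ and polylogarithmic depth, provided that $s$ is polynomial in $n$.*

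*Proof.* We first show that $T$ empties the interior quickly. Let $x$ lie in a cube $Q\in\mathcal Q$ of side $\ell$, and let $X\sim H_Q(x,\cdot)$. Choose a unit vector $e$ with $\langle x,e\rangle=|x|$, and put $Y=\langle X-x,e\rangle$. Optional stopping gives
$$\mathbb EY=0,\qquad\mathbb EY^2=\mathbb E|X-x|^2/d\ge\ell^2/d .$$
We also have $|Y|\le2\ell\sqrt d$ and $0<\rho(X)\le\rho(x)-Y$.

By (3), the variable $y=-Y/\rho(x)$ lies in $[-1,2d]$, has mean zero, and satisfies $\mathbb Ey^2\ge1/(49d^2)$. On this interval, $\sqrt{1+y}\le1+y/2-cy^2$. Hence $\mathbb E\sqrt{\rho(X)}\le(1-c')\sqrt{\rho(x)}$ for a constant $c'>0$. Since $\rho>1$ on $I$, iterating gives
$$T^j(x,I)\le(1-c')^j\sqrt r .$$
We fix $j=O(\log n)$ so that this is at most $\eta/2$.

Let $\tilde T$ be obtained from $T$ by using the kernels of Lemma 9(a) with $\varepsilon=\eta^2$. The procedure returns $\mu\tilde T^j$ restricted to the complement of $I$. Replacing $\tilde T$ by $T$ changes this measure by at most $((1+\eta^2)^j-1)\|\mu\|_1\le\eta\|\mu\|_1/2$. Because $T^jH=H$, discarding the mass that $T^j$ leaves in $I$ costs at most another $\eta\|\mu\|_1/2$.

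To apply $\tilde T$, we sort the atoms by cube. For each cube and each product $\varphi\psi$, we compute $\sum_x\mu(x)\varphi(x)$ and evaluate $\psi$ on the outer boundary of $Q^*$. We then add up the contributions to equal sites. By (4), every intermediate measure has $s+\tilde O(r^{d-1})$ atoms. Parallel sorting and summation give the stated bounds. ∎

## 4 Merging Capacities

The vector $b$ in Lemma 7 still depends on about $n$ capacities. By Lemma 9(b), however, a cube affects the shell almost only through a few moments of its capacities. In the spirit of [3], we sample these aggregates without sampling their summands. A sum of $g$ standard exponentials is a gamma variable of shape $g$. We let a few such variables, placed at quadrature nodes, stand in for an entire cube.

**Lemma 11.** *Let $s$ be a power of two and $J\ge1$. In time $O(J^4\log(2s))$ we can compute weights $g\ge0$ on $\{0,\dots,s-1\}$, at most $J$ of them nonzero, such that $\sum_yg(y)p(y)=\sum_{y=0}^{s-1}p(y)$ for all polynomials $p$ of degree less than $J$.*

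*Proof.* For $s=1$, take $g(0)=1$. A rule for $s$, together with its translate by $s$, is a rule for $2s$ with at most $2J$ nodes. While there are more than $J$ nodes, the $J$ homogeneous moment equations have a nonzero solution supported on these nodes. Its entries sum to zero, so one of them is positive. We subtract the largest multiple of this solution that keeps all weights nonnegative, which removes a node. ∎

**The Merged Capacities.** Take $D\ge1$ and $C_0$ from Lemma 9 with $\varepsilon=\eta$, and set
$$\zeta=\eta^{C_0+1},\qquad q=(D+1)^d,\qquad N=\lceil(5q+3)\log_2(1/\zeta)\rceil,\qquad J=ND+1 .$$
Let $M$ be the smallest power of two with $M\ge4dD^2$. The numbers $q,N,J,M$ are polylogarithmic in $n$. A cube of $\mathcal Q$ is *large* if its side $\ell$ is at least $24NM$.

We split each large cube into $M^d$ *cells* of side $s=\ell/M$. On each cell, let $g$ be the $d$-fold product of the rule from Lemma 11. These weights have total mass $s^d$ on the cell. They reproduce the sum over the cell of every polynomial of degree at most $ND$ in each variable. On the shell and on the cubes that are not large, we put $g=1$.

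The *merged capacities* $\tilde t_x$, for $x\in W$, are independent gamma variables with shape $g(x)$ and scale 1. We put $\tilde t_x=0$ where $g(x)=0$. A large cube carries at most $(MJ)^d$ nonzero values, and any other cube at most $24NM\ell^{d-1}$. By (4), the measure $\tilde t$ has $\tilde O(r^{d-1})$ atoms. It can be drawn with work $\tilde O(r^{d-1})$ and polylogarithmic depth.

**Lemma 12.** *Let $Q$ be a large cube. Define $Z,\tilde Z\in\mathbb R^q$ by*
$$Z_\beta=\sum_{x\in Q}t_x\,\xi(x)^\beta,\qquad\tilde Z_\beta=\sum_{x\in Q}\tilde t_x\,\xi(x)^\beta\qquad(\beta\in\{0,\dots,D\}^d).$$
*Then $t|_Q$ and $\tilde t|_Q$ can be coupled so that $\|Z-\tilde Z\|_\infty\le\zeta$ with probability at least $1-5\zeta$.*

*Proof.* We first compare characteristic functions. For $\theta\in\mathbb R^q$, let $p(\xi)=\sum_\beta\theta_\beta\xi^\beta$, and let $\|p\|$ be the maximum of $|p|$ on $[0,1]^d$. Then
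$$\mathbb Ee^{i\langle\theta,Z\rangle}=\prod_{x\in Q}\big(1-ip(\xi(x))\big)^{-1},\qquad\mathbb Ee^{i\langle\theta,\tilde Z\rangle}=\prod_{x\in Q}\big(1-ip(\xi(x))\big)^{-g(x)} .$$

*Case 1: $\|p\|\le1/2$.* Expand $-\log(1-ip)=\sum_{j\ge1}(ip)^j/j$. For $j\le N$, the polynomial $p^j$ has degree at most $ND$ in each variable, so it contributes equally to the logarithms of both products. The remaining terms contribute at most $\ell^d2^{-N}\le n2^{-N}$ to each logarithm. The exponential function is 1-Lipschitz on the left half-plane, so the products differ by at most $2n2^{-N}$.

*Case 2: $\|p\|>1/2$.* By Markov's polynomial inequality, a polynomial of degree $D$ on $[0,1]$ has derivative at most $2D^2$ times its maximum modulus. On the closure of a rescaled cell, $p$ therefore varies by at most $2dD^2\|p\|/M\le\|p\|/2$. So $|p|>1/4$ on all of a cell whose closure contains a maximizer. That cell has weight $s^d\ge24N$ in both products, and no factor exceeds 1 in modulus. Both products thus have modulus at most $(17/16)^{-12N}\le2^{-N}$.

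In both cases, the characteristic functions differ by at most $\Delta:=2n2^{-N}\le\zeta^{5q+1}$.

Next we smooth. Let $V$ and $\tilde V$ be standard Gaussian vectors in $\mathbb R^q$, independent of $t$ and of $\tilde t$, respectively. By Fourier inversion, the densities of $Z+\zeta^2V$ and $\tilde Z+\zeta^2\tilde V$ differ everywhere by at most $\Delta\zeta^{-2q}$.

Every coordinate of $Z$ lies between 0 and $\sum_{x\in Q}t_x$. By Markov's inequality, this sum exceeds $n/\zeta\le\zeta^{-2}$ with probability at most $\zeta$. By Chebyshev's inequality, $\zeta^2\|V\|_\infty>\zeta/2$ has probability at most $4q\zeta^2\le\zeta$. The same bounds hold for $\tilde Z$ and $\tilde V$. So each smoothed vector lies in one fixed box of side $2\zeta^{-2}$ with probability at least $1-2\zeta$. Their total variation distance is therefore at most
$$\Delta\zeta^{-2q}(2\zeta^{-2})^q+2\zeta\le\Delta\zeta^{-5q}+2\zeta\le3\zeta .$$

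Couple the smoothed vectors maximally, and then draw $(t|_Q,V)$ and $(\tilde t|_Q,\tilde V)$ from their conditional laws. With probability at least $1-5\zeta$, the smoothed vectors agree and both noise terms are at most $\zeta/2$ in every coordinate. ∎

**Lemma 13.** *There is a coupling of $t$ and $\tilde t$ under which, with probability $1-O(n^{-\gamma-1})$,*
$$\|\tilde t\|_1\le2n\qquad\text{and}\qquad\|(t\mathbf 1_W-\tilde t)H\|_1\le5n\eta.\tag{5}$$

*Proof.* Apply Lemma 12 independently to all large cubes, and let $\tilde t=t$ on the rest of $W$. There are at most $n$ cubes, so all these couplings succeed with probability at least $1-5n\zeta$. The total masses $\|t\mathbf 1_W\|_1$ and $\|\tilde t\|_1$ are gamma variables of shape $|W|=(1+o(1))n$. Both are at most $2n$ with probability $1-e^{-\Omega(n)}$. On these events, $H=TH$ and Lemma 9(b) give
$$\|(t\mathbf 1_W-\tilde t)H\|_1\le\sum_{Q\text{ large}}\|((t-\tilde t)\mathbf 1_Q)H_Q\|_1\le4n\eta+n\eta^{-C_0}\zeta=5n\eta.\qquad∎$$

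## 5 The Samplers

We now combine the pieces. The time at which exactly $n$ sites are full is found by bisection.

> **Algorithm 2: Batched**
>
> Build $\mathcal Q$, draw $\tilde t$, and set $\tau^-=n-\lambda$ and $\tau^+=n+\lambda$. Repeat $\lceil\log_2(2\lambda/\delta)\rceil$ times:
> 1. Set $\tau=(\tau^-+\tau^+)/2$ and $\tilde b=\mathrm{Sweep}(\tau\mathbf 1_0-\tilde t)|_S$.
> 2. Set $v=0$. Repeat $m$ times: $v\leftarrow\max\{0,\ \mathrm{Sweep}(vP)|_S+\tilde b\}$.
> 3. Set $\hat A=I\cup\{x\in S:v(x)>\delta^2/2\}$.
> 4. If $|\hat A|=n$, return $\hat A$. If $|\hat A|<n$, set $\tau^-=\tau$. Otherwise set $\tau^+=\tau$.
>
> If no set was returned, report failure.

Here $m$ is taken from Lemma 8. The set $I$ is never listed, and its size is computed from $\mathcal Q$.

**Lemma 14.** *If $t$ is regular and (5) holds, then in every round $\hat A$ equals $F(\tau-\delta)$ or $F(\tau)$.*

*Proof.* Let $u$ and $b$ be as in Lemma 7, and let $v_j$ be the value of $v$ after $j$ iterations of Step 2. We have $\|\tau\mathbf 1_0-\tilde t\|_1\le4n$. Lemma 10 and (5) therefore give $\|\tilde b-b\|_\infty\le9n\eta$.

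Suppose that $\|v_j\|_\infty\le5n^2$. Then $\|v_jP\|_1\le5n^3$. By (2) and Lemma 10, the sweep in Step 2 differs from $Kv_j$ by at most $5n^3\eta$. The map $y\mapsto\max\{0,y\}$ is 1-Lipschitz, so Lemma 7 yields, pointwise on $S$,
$$|v_{j+1}-u|\le K|v_j-u|+6n^3\eta .$$
Since $K$ is substochastic, induction gives
$$\|v_j-u\|_\infty\le2n^2\|K^j\mathbf 1_S\|_\infty+6jn^3\eta\qquad(j\le m).$$
This bound also maintains the assumption $\|v_j\|_\infty\le5n^2$. By Lemma 8 and the choice of $\eta$, we obtain $\|v_m-u\|_\infty\le\delta^2/3$.

Outside $F(\tau)$, the odometer $u_\tau$ vanishes. On $F(\tau-\delta)$, it is at least $\delta^2$ by Lemma 5 and (R3). Together with (R1), this shows $F(\tau-\delta)\subseteq\hat A\subseteq F(\tau)$. By (R2), the two outer sets differ in at most one site. ∎

**Proof of Theorem 1.** Couple $\tilde t$ with $t$ as in Lemma 13. By Lemmas 6 and 13, the hypotheses of Lemma 14 hold with probability $1-O(n^{-\gamma-1})\ge1-n^{-\gamma}$. Assume that they do. Then every set $\hat A$ is one of the clusters $A_k$, so a returned set equals $A_n$.

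It remains to exclude failure. We claim that $\tau^-\le\tau_n+\delta$ and $\tau^+\ge\tau_{n+1}$ hold throughout. Initially they hold by (R1). If $|\hat A|<n$, then $|F(\tau-\delta)|<n$, and so $\tau<\tau_n+\delta$. If $|\hat A|>n$, then $|F(\tau)|>n$, and so $\tau\ge\tau_{n+1}$. This proves the claim.

By (R2), we therefore always have $\tau^+-\tau^->\delta$. If all rounds passed without a return, the interval would have length at most $\delta$. Hence the algorithm returns $A_n$, which has the IDLA law by Lemma 4.

The algorithm calls Sweep $O(m\log n)$ times, on measures with $\tilde O(r^{d-1})$ atoms. Lemma 10 and $r^{d-1}=\Theta(n^{1-1/d})$ give the bounds on work and depth. ∎

**Proof of Theorem 2.** The algorithm Verified draws the true capacities on $[-n,n]^d$. It runs Algorithm 2 with $\gamma=2$ and with $t\mathbf 1_W$ in place of $\tilde t$. By Lemma 10, this takes polynomial work and polylogarithmic depth.

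Suppose that $\hat A$ is returned in the round with time $\tau$. For both $\sigma\in\{\tau-\delta,\tau\}$, we solve the linear system
$$u=Pu+\sigma\mathbf 1_0-t\ \text{ on }\hat A,\qquad u=0\ \text{ outside }\hat A .$$
We then test whether $u\ge0$ on $\hat A$, and whether $Pu<t$ at all outside neighbors of $\hat A$. Linear systems can be solved with polynomial work in polylogarithmic depth [21].

If a test passes, then $u$ solves (1) at time $\sigma$. Lemma 5 then gives $u=u_\sigma$ and $\hat A=F(\sigma)$. Since $|\hat A|=n$, we have $\hat A=A_n$, and we output this set. In all other cases, we run $n$ steps of Algorithm 1 with the same capacities, solving one linear system per step.

The output is thus always $F(\tau_n)$, so it is exact by Lemma 4. Suppose that $t$ is regular and $\|t\mathbf 1_W\|_1\le2n$. Then the proof of Theorem 1 shows that a set is returned, and Lemmas 14 and 5 show that one of the two tests passes. The fallback, which has depth $\tilde O(n)$, is therefore used with probability $O(n^{-3})$. ∎

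## 6 Conclusions and Open Problems

The cost of sampling an IDLA cluster is governed by its surface. Once the randomness sits at the sites, the interior can be filled as one batch, and this batch can be drawn from a small number of gamma variates. The same reformulation removes the sequential dependence between particles.

**Possible Extensions.** The main remaining question is whether work $\tilde O(n^{1-1/d})$ suffices for *exact* sampling. Our repair step needs the true capacities, and we do not know how to draw them efficiently given the merged ones. It would also be useful to lower the logarithmic factors far enough for experiments, and to carry out the analysis with finite precision. Finally, the roundness of the cluster enters our proof through Theorem 3 and the geometry of the shell. One may ask whether the method extends to several sources and to other graphs.

## Appendix

### A The Exit Distribution of a Cube

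**Proof of Lemma 9.** Translate so that $Q^*=\{1,\dots,L-1\}^d$ with $L=3\ell-1$. Then $Q=\{\ell,\dots,2\ell-1\}^d$ and $x_i=\ell(1+\xi_i)$. For $j\in\{1,\dots,L-1\}^{d-1}$, define $\alpha_j>0$ by
$$\sinh^2(\alpha_j/2)=\sum_{i<d}\sin^2\frac{\pi j_i}{2L}.$$
The right side is at most $d$, and $2y/\pi\le\sin y\le y$ on $[0,\pi/2]$. Hence
$$c\|j\|_\infty\le\alpha_jL\le C\|j\|_\infty.\tag{6}$$

For an exit site $z$ on the face $z_d=L$, we have
$$H_Q(x,z)=\Big(\frac2L\Big)^{d-1}\sum_j\frac{\sinh(\alpha_jx_d)}{\sinh(\alpha_jL)}\prod_{i<d}\sin\frac{\pi j_ix_i}L\,\sin\frac{\pi j_iz_i}L.\tag{7}$$
Indeed, each term is harmonic in $x$, because $\cosh\alpha_j+\sum_{i<d}\cos(\pi j_i/L)=d$. Each term vanishes on the other faces. On the face $x_d=L$, the orthogonality of the discrete sine basis makes the sum equal to the indicator of $z$. Formulas for the other faces follow by symmetry.

*Part (a).* For $x\in Q$ we have $L-x_d\ge\ell\ge L/3$. By (6), the ratio of hyperbolic sines in (7) is at most $e^{-\alpha_j(L-x_d)}\le e^{-c\|j\|_\infty/3}$. Let $\tilde H_Q$ retain, on every face, the terms with $\|j\|_\infty\le\kappa$. There are at most $2dL^{d-1}$ exit sites, so
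$$\|\tilde H_Q(x,\cdot)-H_Q(x,\cdot)\|_1\le C\sum_{\|j\|_\infty>\kappa}e^{-c\|j\|_\infty/3}\le\varepsilon/2$$
for some $\kappa=O(\log(1/\varepsilon))$. The kernel $\tilde H_Q$ consists of at most $2d\kappa^{d-1}$ products of the required form.

*Part (b).* View $\tilde H_Q(x,z)$ as an entire function of $\xi\in\mathbb C^d$. On the polydisc $|\xi_i|\le2$, we have $|x_i|\le2L$ and $|L-x_i|\le3L$. By (6), every sine and hyperbolic sine in a retained numerator has modulus at most $e^{C\kappa}$ there, and every denominator is at least $c$. Thus $|\tilde H_Q|\le L^{1-d}e^{C_1\kappa}$ on the polydisc, for a constant $C_1$.

By Cauchy's estimates, the Taylor coefficient $a_\beta(z)$ of $\xi^\beta$ satisfies
$$|a_\beta(z)|\le L^{1-d}e^{C_1\kappa}\,2^{-(\beta_1+\dots+\beta_d)}.$$
Let $p_z(\xi)$ be the sum of the Taylor terms with $\beta\in\{0,\dots,D\}^d$. Summing over the exit sites gives, for every $x\in Q$,
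$$\sum_z|\tilde H_Q(x,z)-p_z(\xi(x))|\le Ce^{C_1\kappa}2^{-D},\qquad\sum_z\sum_\beta|a_\beta(z)|\le Ce^{C_1\kappa}.$$
The first bound is at most $\varepsilon/2$ for some $D=O(\log(1/\varepsilon))$. The second is at most $\varepsilon^{-C_0}$ for a constant $C_0$. Combining the two truncations, we obtain
$$\|\mu H_Q\|_1\le\varepsilon\|\mu\|_1+\sum_z\sum_{\beta\in\{0,\dots,D\}^d}|a_\beta(z)|\,\Big|\sum_{x\in Q}\mu(x)\,\xi(x)^\beta\Big|,$$
and (b) follows. ∎
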